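\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}

\title{Tame Topological Posets and the Comparison Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alvarez and Geoghegan extended McCord's theorem from discrete posets to ``geometric'' topological posets: the natural map from the order complex to the poset with the Up topology is a weak homotopy equivalence. Their posets are polyhedral, are graded by a finite poset, and satisfy an openness condition and three further axioms. We prove that \emph{the conclusion holds for every compact topological poset whose spaces of chains are ANRs}, with no grading and no further axioms. Compactness can be relaxed to a properness condition which all geometric posets satisfy. Without properness, and assuming the Up topology is second countable, we give a necessary and sufficient condition for the map to be a weak homotopy equivalence over every open set. The results apply to all tropical phased Grassmannians, which, as we show in Section 2, are not always geometric.
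\end{abstract}

\maketitle

\section{Introduction}

\subsection{A Short Outline}
Two spaces are attached to a topological poset $\X$. One is its order complex $\Delta(\X)$, a Hausdorff space open to the usual methods of algebraic topology. The other is $\X$ itself with the Up topology. This space is rarely Hausdorff, but it is the one in which the natural maps of matroid theory take their values. A Comparison Map goes from the first space to the second, and this paper is about when that map is a weak homotopy equivalence.

For discrete posets it always is, by McCord \cite{Mc}. For topological posets, the best result known to us is that of Alvarez and Geoghegan \cite{AG}, who treat the ``geometric'' posets recalled below. We improve their theorem in two ways. Theorem \ref{main} shows that a local condition on the spaces of chains, together with a compactness condition, is enough; Appendix \ref{examples} shows that neither condition can be omitted. Theorem \ref{criterion} then says exactly what must take the place of the compactness condition if the Comparison Map is to be a weak homotopy equivalence over every open set.

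The extra generality is needed for the application which motivated \cite{AG}. We explain this in Section \ref{matroids}, where we also prove that the tropical MacPhersonian Conjecture implies the mod $2$ homology form of the real one. We do not settle either conjecture.

\subsection{Topological Posets}
\begin{Def}
In this paper a \emph{topological poset} is a separable metrizable space $\X$ with a partial order whose graph is closed in $\X\times\X$. The given topology is the \emph{Original topology}.
\end{Def}

\begin{notation}
For $A\subseteq\X$, let $\up A$ be the set of points $\geq$ some point of $A$, and let $\dn A$ be the set of points $\leq$ some point of $A$. The \emph{space of $k$-chains} is
\[N_k(\X)=\{(x_0,\dots,x_k)\in\X^{k+1}\mid x_0\leq\dots\leq x_k\}.\]
We write $I=[0,1]$, and $\sigma^k$ is the standard $k$-simplex. Maps are continuous.
\end{notation}

\begin{Def}
An open set $V\subseteq\X$ is \emph{Up-open} if $V=\up V$. These sets form the \emph{Up topology}, and $\X^\up$ denotes $\X$ with that topology.
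\end{Def}

The poset has the \emph{Openness Property} if $\up U$ is open whenever $U$ is. This is a standing assumption in \cite{AG}. When it holds, the sets $\up U$, with $U$ running through a basis of $\X$, form a basis of $\X^\up$. In that case our Up topology is the one used in \cite{AG}, and it is second countable. We assume the Openness Property only where we say so.

\subsection{The Order Complex and the Comparison Map}
As in \cite{Zi}, the \emph{order complex} $\Delta(\X)$ is the geometric realization of the simplicial space $N_\bullet(\X)$. Its points are the formal convex combinations $z=\sum t_ix_i$ of finite chains, and it has the quotient topology from $\coprod_kN_k(\X)\times\sigma^k$. For the posets of \cite{AG} this is the subspace of the join used there. When $A\subseteq\X$, the space $\Delta(A)$ has its own quotient topology; it maps injectively to $\Delta(\X)$.

\begin{Def}
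The \emph{Comparison Map} $f\colon\Delta(\X)\to\X^\up$ sends $\sum t_ix_i$ to the largest $x_i$ having $t_i>0$.
\end{Def}

If $V$ is Up-open, then $f(z)\in V$ if and only if some $i$ has $t_i>0$ and $x_i\in V$. This is an open condition, so $f$ is continuous.

\subsection{Geometric Posets}\label{geom}
An \emph{$M$-poset} is a topological poset which is the topological sum of subspaces $X_r$, indexed by a finite poset, such that $x<y$ with $x\in X_r$ and $y\in X_s$ implies $r<s$. It is \emph{polyhedral} if each $X_r$ is a locally compact polyhedron and the order relation is a closed subpolyhedron of $\X\times\X$. A polyhedral $M$-poset with the Openness Property is \emph{geometric} if it satisfies:
\begin{enumerate}
\item[A1.] For $r<s$ and $x\in X_r$, the set $\up x\cap X_s$ is compact and non-empty.
\item[A2.] That set depends continuously on $x$ in the Hausdorff metric.
\item[A3.] Each $X_r$ has a basis of open sets $U$ such that $\overline U$ is a compact contractible subpolyhedron and $\overline U\cap\dn y$ has trivial shape\footnote{That is, it is non-empty and contracts to a point in each of its neighborhoods.} for every $y\in\up\overline U$.
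\end{enumerate}
Theorem 1.1 of \cite{AG} states that $f$ is a weak homotopy equivalence when $\X$ is geometric.

\subsection{Tame Posets and Main Theorems}
\begin{Def}
A topological poset $\X$ is \emph{tame} if $N_k(\X)$ is an absolute neighborhood retract (ANR) for every $k\geq0$. It is \emph{proper} if $\up x$ is compact for every point $x$ and $\dn F$ is closed for every closed set $F$.
\end{Def}

Open subsets of tame posets are tame. Compact posets are proper, because the order relation is closed.

\begin{thm}[Comparison Theorem]\label{main}
Assume that either
\begin{enumerate}[\rm(a)]
\item $\X$ is tame and proper, or
\item $\X$ is a polyhedral $M$-poset with the Openness Property and Property {\rm A3}.
\end{enumerate}
Then $f\colon\Delta(\X)\to\X^\up$ is a weak homotopy equivalence, and so is its restriction $f^{-1}(V)\to V^\up$ for every Up-open set $V$.
\end{thm}

Each part contains the theorem of \cite{AG}. For (b) this is clear. For (a), note that a polyhedral $M$-poset is tame, since $N_k(\X)$ is a finite intersection of closed subpolyhedra of $\X^{k+1}$. Property A1 makes $\up x$ compact. If $\up x$ misses a closed set $F$ then, by A2, so does $\up x'$ for all $x'$ near $x$; hence $\dn F$ is closed. Thus (a) shows that the grading, the Openness Property and A3 can all be dropped, while (b) shows that A1 and A2 can be dropped instead.

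\begin{example}
A compact semialgebraic set with a closed semialgebraic partial order satisfies (a), because compact semialgebraic sets are triangulable \cite{BCR}. One may take any compact polyhedron in $\R^n$ with the coordinatewise order, or any compact semialgebraic set of symmetric matrices with the positive semidefinite order. Such posets can contain infinite chains, which no $M$-poset does.
\end{example}

Reversing the order does not change the order complex, so we obtain:

\begin{cor}
A compact tame poset has the same weak homotopy type in the Up topology as in the dual Down topology.
\end{cor}

Theorem \ref{main} will be deduced from the following criterion. Its second condition involves only the order and the Original topology.

\begin{thm}[Local Criterion]\label{criterion}
Let $\X$ be tame and let $\X^\up$ be second countable. The following are equivalent.
\begin{enumerate}[\rm(i)]
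\item For every Up-open set $V$, the map $f\colon f^{-1}(V)\to V^\up$ is a weak homotopy equivalence.
\item For every Up-open set $V$, every $x\in V$ and every $k\geq0$, there is an Up-open set $W$, with $x\in W\subseteq V$, such that every map $S^k\to\Delta(W)$ is null-homotopic in $\Delta(V)$.
\end{enumerate}
\end{thm}

The hypotheses hold for every polyhedral $M$-poset with the Openness Property, that is, throughout the setting of \cite{AG}. For a countable discrete poset, (ii) holds with $W=\up x$, and one recovers McCord's theorem in that case.

\subsection{Two theorems on non-Hausdorff spaces}
The proof in \cite{AG} uses McCord's basis criterion for weak homotopy equivalences. This requires knowing that the basic open sets of $\X^\up$ are weakly contractible, and much of that paper is spent proving it. We use a criterion which asks for no homotopical information about the target.

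\begin{Def}
A map $p\colon E\to Y$ is $UV^\infty$ if, for every open $V\subseteq Y$, every $y\in V$ and every $d\geq0$, there is an open $W$, with $y\in W\subseteq V$, such that every map $\partial\sigma^d\to p^{-1}(W)$ extends\footnote{For $d=0$ this says that $p^{-1}(V)$ is non-empty.} to a map $\sigma^d\to p^{-1}(V)$.
\end{Def}

\begin{thm}\label{vietoris}
A $UV^\infty$ map from any space to a second countable space is a weak homotopy equivalence.
\end{thm}

The necessity of condition (ii) comes from the next theorem.

\begin{thm}\label{countable}
Let $Y$ be a second countable space in which every open set has countably many path components, and countable homotopy groups at every base point. If $V\subseteq Y$ is open, $y\in V$ and $k\geq1$, then $y$ has an open neighborhood $W\subseteq V$ such that $\pi_k(W,y)\to\pi_k(V,y)$ is trivial.
\end{thm}

Neither theorem assumes a separation axiom, but both have classical models. For metric spaces, results like Theorem \ref{vietoris} are due to Smale \cite{Sm}, Kozlowski \cite{Ko} and Lacher \cite{La}. The first step of our proof adapts the graph approximation technique for set-valued maps; see \cite{Kr}. The classical proofs finish by showing that nearby maps into the target are homotopic. We finish by making a one-parameter family of approximations converge. Theorem \ref{countable} is modeled on Shelah's theorem \cite{Sh} on fundamental groups of Peano continua, and the use of Baire category comes from Pawlikowski's proof \cite{Pa}. For a related statement about homotopically Hausdorff spaces, see \cite[Proposition 3.6]{NMM}. What we add is a combinatorial coding of homotopies, which removes the need for a Polish space of maps into $Y$.

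\section{Matroid Examples}\label{matroids}

\subsection{Covectors and Grassmannians}
The tropical phase hyperfield is $T\Phi=\{0\}\cup S^1\subseteq\C$, ordered by putting $0$ below each point of $S^1$. We refer to \cite{AD,BB} for hyperfields and matroids over them. All we need about the addition is that $0\in x_1\boxplus\dots\boxplus x_m$ if and only if either every $x_i$ is $0$, or $0$ is in the convex hull of the non-zero $x_i$. This defines a closed semialgebraic subset of $T\Phi^m$.

For $\mathbf v\in T\Phi^n$, let $\mathbf v^\perp$ be the set of non-zero $\mathbf x\in T\Phi^n$ with $0\in v_1x_1\boxplus\dots\boxplus v_nx_n$, ordered coordinatewise. The \emph{strong Grassmannian} $\Gr_s(r,T\Phi^n)$ consists of the non-zero alternating functions $\varphi\colon\{1,\dots,n\}^r\to T\Phi$ which satisfy all the relations
\[0\in\boxplus_{j=1}^{r+1}(-1)^j\varphi(a_1,\dots,\widehat{a_j},\dots,a_{r+1})\,\varphi(a_j,b_1,\dots,b_{r-1}),\]
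taken modulo multiplication by $S^1$. Here $[\varphi]\leq[\psi]$ means that $t\varphi\leq\psi$ coordinatewise for some $t\in S^1$. For the \emph{weak Grassmannian} $\Gr_w(r,T\Phi^n)$ one imposes only the three-term relations, and requires the support of $\varphi$ to be the set of bases of a matroid.

In \cite{AD}, such sets are topologized by starting from $T\Phi^\up$ and forming products, subspaces and quotients. The result is the Up topology. Indeed, in a compact poset $\X$, an open set $G\supseteq\up x$ contains the Up-open neighborhood $\X-\dn(\X-G)$ of $x$. It follows that $\X\mapsto\X^\up$ respects closed subspaces and, by the tube lemma, finite products of compact posets. It respects the quotient by $S^1$ by definition.

\begin{thm}\label{grass}
The Comparison Maps of $\mathbf v^\perp$, $\Gr_s(r,T\Phi^n)$ and $\Gr_w(r,T\Phi^n)$ are weak homotopy equivalences.
\end{thm}

\begin{proof}
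Supports are locally constant in the Original topology. So $\mathbf v^\perp$ and the two spaces of functions $\varphi$ are compact and semialgebraic, as are their order relations. Sending $\varphi$ to the Hermitian matrix $(\varphi(\mathbf a)\overline{\varphi(\mathbf b)})_{\mathbf a,\mathbf b}$ identifies each Grassmannian with a compact semialgebraic set. Its order relation is a polynomial image of a compact semialgebraic set, and so is compact and semialgebraic. Theorem \ref{main}(a) applies.
\end{proof}

\subsection{Failure of the Openness Property}
Section 2 of \cite{AG} asserts that $\mathbf v^\perp$ and $\Gr_s(r,T\Phi^n)$ are geometric. The Openness Property is not checked there, and it can fail. So Theorem \ref{grass} is not a consequence of the main theorem of \cite{AG}.

\begin{prop}
Neither $(1,1,1)^\perp$ nor $\Gr_s(2,T\Phi^4)$ has the Openness Property.
\end{prop}

\begin{proof}
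Let $U\subseteq(1,1,1)^\perp$ be the open set of points with first coordinate $0$; their other coordinates are $-c$ and $c$, with $c\in S^1$. The point $(i,-1,1)$ lies in $\up U$. For small $\epsilon>0$, the point $(i,-1,e^{-i\epsilon})$ lies in $(1,1,1)^\perp$, because $i\sin\epsilon-\cos\epsilon+e^{-i\epsilon}=0$. It does not lie in $\up U$. Hence $\up U$ is not open.

In $\Gr_s(2,T\Phi^4)$ the only non-trivial relation is
$0\in\varphi_{12}\varphi_{34}\boxplus-\varphi_{13}\varphi_{24}\boxplus\varphi_{14}\varphi_{23}$.
Let $U$ be the open set where $\varphi_{12}$ is the only one of the six coordinates to vanish. The same argument applies to the points with $\varphi_{12}=i$, $\varphi_{14}=e^{-i\epsilon}$ and the other four coordinates equal to $1$.
\end{proof}

\subsection{The Tropical MacPhersonian Conjecture}
Taking phases of Pl\"ucker coordinates gives a map $\rho_s\colon\Gr(r,\C^n)\to\Gr_s(r,T\Phi^n)^\up$. It is asked in \cite{AG} whether $\rho_s$ is a weak homotopy equivalence. The MacPhersonian Conjecture is the same statement for $\rho\colon\Gr(r,\R^n)\to\mathrm{MacP}(r,n)^\up$, where $\mathrm{MacP}(r,n)$ is the finite poset of rank $r$ oriented matroids on $n$ elements.

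\begin{cor}
If $\rho_s$ induces an isomorphism on mod $2$ homology, in particular if it is a weak homotopy equivalence, then $\rho$ induces an isomorphism on mod $2$ homology, for the same $r$ and $n$.
\end{cor}

\begin{proof}
Let $\Gamma=\mathbb Z/2$ act by complex conjugation, and put $\X=\Gr_s(r,T\Phi^n)$. A fixed point of $\X$, scaled so that one of its values is $1$, takes all its values in $\{0,\pm1\}$. Thus $\X^\Gamma=\mathrm{MacP}(r,n)$, and the restriction of $\rho_s$ to fixed sets is $\rho$. An automorphism which preserves a finite chain fixes it pointwise, so $\Delta(\X)^\Gamma=\Delta(\X^\Gamma)$. By Theorem \ref{main}, both $f$ and its restriction to fixed sets are weak homotopy equivalences. The equivariant Whitehead theorem \cite[I.3]{May} now gives a $\Gamma$-map $\lambda\colon\Gr(r,\C^n)\to\Delta(\X)$ with $f\lambda$ equivariantly homotopic to $\rho_s$.

Regard $\X$ as a set of Hermitian matrices, and let $\mu(x)$ be the size of the support of $x$. The formula $\sum t_ix_i\mapsto\sum t_i(x_i,1)\otimes e_{\mu(x_i)}$, where the $e_j$ are standard basis vectors, embeds $\Delta(\X)$ as an invariant compact semialgebraic subset of a linear representation of $\Gamma$. Triangulating the semialgebraic pair $(\Delta(\X)/\Gamma,\Delta(\X)^\Gamma)$ makes $\Delta(\X)$ a finite $\Gamma$-CW complex, and we may take $\lambda$ to be cellular. The mapping cone of $\lambda$ is then a finite $\Gamma$-CW complex which is mod $2$ acyclic. By Smith's theorem \cite[Chapter III]{Br}, its fixed set is mod $2$ acyclic. That fixed set is the mapping cone of $\lambda^\Gamma$, and $f^\Gamma\lambda^\Gamma\simeq\rho$.
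\end{proof}

We now turn to the proofs of the theorems stated in Section 1.

\section{Preliminaries}

\subsection{Tools from geometric topology}
We use the following standard facts about ANRs; see \cite{Hu,Mi}. Every ANR is a retract of an open subset of a normed space. A map from a closed subset of a metric space to a normed space extends over the whole metric space (Dugundji). The inclusion of a closed ANR in an ANR is a cofibration. A space has the homotopy type of a separable ANR if and only if it has the homotopy type of a countable CW complex.

We also use the fact that a locally finite simplicial complex has a subdivision in which each simplex lies in a member of a given open cover. The next theorem is needed only for part (b) of Theorem \ref{main}.

\begin{thm}[Lacher \cite{La}]\label{lacher}
A proper surjection between locally compact polyhedra, all of whose point inverses have trivial shape, is a homotopy equivalence.
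\end{thm}

\subsection{Order complexes of tame posets}
\begin{lemma}\label{fat}
Let $\X$ and $\mathcal Y$ be tame.
\begin{enumerate}[\rm(1)]
\item $\Delta(\X)$ has the homotopy type of a countable CW complex.
\item Every map $S^k\to\Delta(\X)$ is homotopic to a map into the image of $N_k(\X)\times\sigma^k$.
\item An order-preserving map $\X\to\mathcal Y$ which induces a homotopy equivalence on every $N_k$ induces a homotopy equivalence $\Delta(\X)\to\Delta(\mathcal Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degeneracy maps of $N_\bullet(\X)$ are closed embeddings of ANRs, hence cofibrations. By \cite[Proposition A.1]{Se}, the natural map from the fat realization $\|N_\bullet(\X)\|$ to $\Delta(\X)$ is therefore a homotopy equivalence. The $k$-skeleton of the fat realization is obtained from the $(k-1)$-skeleton by attaching $N_k(\X)\times\sigma^k$ along $N_k(\X)\times\partial\sigma^k$. This gives (1) and (3), by the gluing lemma for homotopy equivalences. It also gives (2), since the inclusion of the $k$-skeleton is $k$-connected \cite[Lemma 2.1]{ERW}.
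\end{proof}

\begin{lemma}\label{inject}
For every topological poset $\X$ there is a continuous injection $\Delta(\X)\to\R^\N$.
\end{lemma}

\begin{proof}
Choose maps $\phi_j\colon\X\to I$ such that the sets $\{\phi_j>0\}$ form a countable basis. Send $\sum t_ix_i$ to $(\sum_it_i\phi_j(x_i))_j$. Two distinct points of $\Delta(\X)$ give different weights to some $x$. They are separated by any $\phi_j$ which is positive at $x$ and vanishes at the other members of the two chains.
\end{proof}

\subsection{Pre-images of Up-open sets}
The next lemma plays the role of the shape-theoretic argument in \cite[Section 4.2]{AG}.

\begin{lemma}\label{preimage}
If $V$ is Up-open in a topological poset $\X$, then the natural map $\iota\colon\Delta(V)\to f^{-1}(V)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Assume $V\neq\X$, fix a metric, and let $w_m(x)=\max\{0,\,d(x,\X-V)-1/m\}$. The sets
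\[E_m=\Bigl\{\sum t_ix_i\in\Delta(\X)\Bigm|\sum t_iw_m(x_i)>0\Bigr\}\]
are open and increasing, and their union is $f^{-1}(V)$. Define $r_m\colon E_m\to\Delta(V)$ by
\[r_m\Bigl(\sum t_ix_i\Bigr)=\sum_i\frac{t_iw_m(x_i)}{\sum_jt_jw_m(x_j)}\,x_i.\]
To check continuity, work near a point of $N_k(\X)\times\sigma^k$ lying over $E_m$. If $x_i\in V$ at that point, the same holds nearby. If $x_i\notin V$, then $w_m(x_i)=0$ nearby. So $r_m$ factors locally through a map into some $N_l(V)\times\sigma^l$.

Moving the coefficients linearly gives a homotopy, within $E_m$, from the identity to $\iota r_m$. The same formula gives a homotopy, within the open subset $\iota^{-1}(E_m)$ of $\Delta(V)$, from the identity to $r_m\iota$. The map $\iota$ commutes with these homotopies.

Now let $a\colon S^{n-1}\to\Delta(V)$ and $b\colon B^n\to f^{-1}(V)$ satisfy $b|S^{n-1}=\iota a$. By compactness $b(B^n)$ lies in some $E_m$. The homotopies deform $(a,b)$, through pairs of the same kind, to $(r_mb|S^{n-1},\iota r_mb)$. Hence all relative homotopy classes of $\iota$ are trivial.
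\end{proof}

\section{Sufficiency of the local condition}\label{suff}

\subsection{Approximate lifts}
Since there is no metric on the target, we measure closeness by neighborhoods of a graph.

\begin{lemma}\label{approx}
Let $p\colon E\to Y$ be $UV^\infty$. Let $M$ be a locally finite simplicial complex of finite dimension $m$, and let $M_0$ be a subcomplex. Let $G\colon M\to Y$ and $H_0\colon M_0\to E$ be maps with $pH_0=G|M_0$. For every open set $\Omega\subseteq M\times Y$ containing the graph of $G$, there is an extension $H\colon M\to E$ of $H_0$ such that $\Omega$ contains the graph of $pH$.
\end{lemma}

\begin{proof}
By downward induction we construct open neighborhoods $\Omega=\Omega_m\supseteq\dots\supseteq\Omega_{-1}$ of the graph of $G$, and open covers $\mathcal U_m,\dots,\mathcal U_0$ of $M$.

Suppose $\Omega_d$ is given. For each $u\in M$ choose an open box $T_u\times V_u\subseteq\Omega_d$ containing $(u,G(u))$. Let $W_u$ be given by the $UV^\infty$ property for $V_u$, $G(u)$ and $d$. Shrink $T_u$ so that $G(T_u)\subseteq W_u$. Let $\mathcal U_d$ be a locally finite open cover of $M$ such that the closure of each $U\in\mathcal U_d$ lies in some $T_{u(U)}$. Put
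\[\Omega_{d-1}=\Omega_d-\bigcup_{U\in\mathcal U_d}\overline U\times(Y-W_{u(U)}).\]
We have removed a locally finite union of closed sets, none of which meets the graph of $G$. So $\Omega_{d-1}$ is an open neighborhood of that graph.

Subdivide $M$ so that, for every $d$, each simplex lies in a member of $\mathcal U_d$. By upward induction we define $H$ on the union of $M_0$ and the $d$-skeleton, with the graph of $pH$ inside $\Omega_d$. For $d=-1$ take $H_0$. Let $\tau$ be a $d$-simplex not in $M_0$. Choose $U\in\mathcal U_d$ containing $\tau$, and write $u=u(U)$. Over $\partial\tau$ the graph of $pH$ lies in $\Omega_{d-1}$, so $H(\partial\tau)\subseteq p^{-1}(W_u)$. Extend $H$ to a map $\tau\to p^{-1}(V_u)$. Over $\tau$ the graph of $pH$ then lies in $T_u\times V_u\subseteq\Omega_d$.
\end{proof}

\subsection{Making the lifts converge}
\begin{proof}[Proof of Theorem \ref{vietoris}]
Let $p\colon E\to Y$ be $UV^\infty$, with $Y$ second countable. Let $n\geq0$, and let $g\colon B^n\to Y$ and $h\colon S^{n-1}\to E$ satisfy $ph=g|S^{n-1}$. It suffices to extend $h$ to $h'\colon B^n\to E$ with $ph'\simeq g$ rel $S^{n-1}$.

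Fix a countable basis of $Y$, and a countable family of closed subsets of $B^n$ containing arbitrarily small neighborhoods of every point. List as $(D_j,O_j)$, $j=1,2,\dots$, all the pairs consisting of a member $D_j$ of that family and a basis element $O_j$ with $g(D_j)\subseteq O_j$. Put
\[M=B^n\times[0,\infty),\qquad M_0=S^{n-1}\times[0,\infty),\qquad G(s,t)=g(s),\qquad H_0(s,t)=h(s),\]
\[\Omega=(M\times Y)-\bigcup_jD_j\times[j,\infty)\times(Y-O_j).\]
The union is locally finite and misses the graph of $G$. So Lemma \ref{approx} applies, and gives $H\colon M\to E$.

Define $F\colon B^n\times[0,\infty]\to Y$ by $F(s,t)=pH(s,t)$ for $t<\infty$, and $F(s,\infty)=g(s)$. We check continuity at $(s,\infty)$. Given a neighborhood $O$ of $g(s)$, there is $j$ such that $D_j$ is a neighborhood of $s$ and $O_j\subseteq O$. By the choice of $\Omega$, the function $F$ carries $D_j\times[j,\infty]$ into $O_j$. Thus $F$ is continuous. It is stationary on $S^{n-1}$, so $h'=H(\cdot,0)$ is the required extension.
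\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)} in Theorem \ref{criterion}]
The map $f$ is surjective, so (ii) and Lemma \ref{preimage} show that it is $UV^\infty$. Its restriction over any Up-open set is then $UV^\infty$ as well, and Theorem \ref{vietoris} applies.
\end{proof}

\section{Proof of the Comparison Theorem}

In each of the two cases it remains to check that $\X^\up$ is second countable and that condition (ii) holds.

\subsection{Proper posets}
The order complex of $\up x$ is contractible. We show that, in any fixed dimension, the contraction spreads to a neighborhood.

\begin{prop}\label{spread}
Let $V$ be a tame poset, let $C\subseteq V$ be a compact set with a least element $x$, and let $k\geq0$. Then $C$ has an open neighborhood $G$ in $V$ such that every map $S^k\to\Delta(G)$ is null-homotopic in $\Delta(V)$.
\end{prop}

\begin{proof}
Let $q\colon N_k(V)\times\sigma^k\to\Delta(V)$ be the natural map, and let $A$ be the compact set $q(N_k(C)\times\sigma^k)$. By Lemma \ref{inject}, $\Delta(V)$ is Hausdorff. So $A$ is the homeomorphic image of the corresponding compact subset of $\Delta(C)$, and the inclusion $A\to\Delta(V)$ factors through $\Delta(C)$. The homotopy $(z,t)\mapsto tx+(1-t)z$ contracts $\Delta(C)$. Hence the inclusion of $A$ is null-homotopic.

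Next we find an open set $O\supseteq A$ whose inclusion in $\Delta(V)$ is null-homotopic. By Lemma \ref{fat}(1) there are an open subset $Z$ of a normed space $L$ and maps $u\colon\Delta(V)\to Z$, $v\colon Z\to\Delta(V)$ with $vu\simeq\mathrm{id}$. Let $h\colon A\times I\to Z$ be a homotopy from $u|A$ to a constant $c$. Lemma \ref{inject} embeds $A\times I$ as a closed subset of $\R^\N\times I$. Extending there by Dugundji's theorem and pulling back, we extend $h$ to a map $h\colon\Delta(V)\times I\to L$. The map
\[h'(z,t)=h(z,t)+(1-t)\bigl(u(z)-h(z,0)\bigr)+t\bigl(c-h(z,1)\bigr)\]
is a homotopy in $L$ from $u$ to $c$, and it agrees with $h$ on $A\times I$. The set $O=\{z\mid h'(\{z\}\times I)\subseteq Z\}$ is open and contains $A$. The map $u|O$ is null-homotopic in $Z$. Therefore $vu|O$, and with it the inclusion of $O$, is null-homotopic in $\Delta(V)$.

Consider the set of $\mathbf x\in V^{k+1}$ such that either $\mathbf x\notin N_k(V)$ or $q(\{\mathbf x\}\times\sigma^k)\subseteq O$. It is open, because $N_k(V)$ is closed and $\sigma^k$ is compact. It contains $C^{k+1}$, so by compactness it contains $G^{k+1}$ for some open $G\supseteq C$. By Lemma \ref{fat}(2), every map $S^k\to\Delta(G)$ can be deformed into the image of $N_k(G)\times\sigma^k$. That image is carried into $O$.
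\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
For open $G\subseteq\X$ put
\[G^*=\{y\mid\up y\subseteq G\}=\X-\dn(\X-G).\]
This is a subset of $G$, and it is Up-open by properness. Let $V$ be Up-open and let $x\in V$. The compact set $\up x$ lies in $V$. So there is a finite union $G$ of members of a fixed countable basis of $\X$ with $\up x\subseteq G\subseteq V$, and then $x\in G^*\subseteq V$. Hence $\X^\up$ is second countable.

For (ii), apply Proposition \ref{spread} to $C=\up x\subseteq V$, and take $W=G^*$ for the set $G$ which it provides.
\end{proof}

\subsection{Posets with Property A3}
Here we apply, to all the spaces of chains at once, the cell-like map argument given for two-level posets in \cite[Section 4.3]{AG}.

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
We have already noted that $\X$ is tame and that $\X^\up$ is second countable. Let $V$ be Up-open and let $x\in V$. Choose $U$ as in A3 with $x\in U$ and $A=\overline U\subseteq V$. Then $W=\up U$ is Up-open, and $\Delta(W)\to\Delta(V)$ factors through $\Delta(\up A)$. So it is enough to show that $\Delta(\up A)$ is contractible.

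Let $\mathcal Q=\{(a,y)\in A\times\X\mid a\leq y\}$, ordered by $(a,y)\leq(a',y')$ if $a=a'$ and $y\leq y'$. The homotopy
\[\sum t_i(a,y_i)\longmapsto s(a,a)+(1-s)\sum t_i(a,y_i),\qquad s\in I,\]
deforms $\Delta(\mathcal Q)$ into a copy of $A$. Hence $\Delta(\mathcal Q)$ is contractible.

We have $N_k(\mathcal Q)=N_{k+1}(\X)\cap(A\times\X^{k+1})$, a closed subpolyhedron of $A\times\X^{k+1}$. Since $A$ is compact, its projection to $\X^{k+1}$ is a proper piecewise linear map. The image $N_k(\up A)$ is therefore a closed subpolyhedron. In particular $\mathcal Q$ and $\up A$ are tame. The inverse image of $(y_0,\dots,y_k)$ is a copy of $A\cap\dn y_0$, which has trivial shape by A3. By Theorem \ref{lacher} and Lemma \ref{fat}(3), $\Delta(\mathcal Q)\to\Delta(\up A)$ is a homotopy equivalence.
\end{proof}

\section{Necessity of the local condition}

\subsection{Spaces with countable homotopy groups}
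The strategy is as follows. Arbitrarily small essential spheres give a Cantor set of infinite products. We cover that Cantor set by countably many analytic sets, on each of which the homotopy class is constant. Baire category then yields two homotopic products which differ in exactly one factor.

\begin{proof}[Proof of Theorem \ref{countable}]
We may assume $V=Y$. Suppose the conclusion fails. Let $W_1\supseteq W_2\supseteq\cdots$ be a basis of open neighborhoods of $y$, and choose maps $\alpha_m\colon(I^k,\partial I^k)\to(W_m,y)$ which are non-trivial in $\pi_k(Y,y)$.

For $a$ in the Cantor set $2^\N$ define $g_a\colon(I^k,\partial I^k)\to(Y,y)$ as follows. On the slab $[2^{-m},2^{1-m}]\times I^{k-1}$ it is a rescaled copy of $\alpha_m$ if $a_m=1$, and it is constant at $y$ if $a_m=0$. On $\{0\}\times I^{k-1}$ it is constant at $y$. The function $(a,s)\mapsto g_a(s)$ is continuous, because the $W_m$ shrink to $y$.

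\smallskip
\emph{Step 1: Codes.} Let $B_1,B_2,\dots$ be a basis of $Y$. Let $\mathcal O$ be the countable family of finite intersections of the $B_j$, including the empty intersection $Y$. We define countable sets $\mathcal S_d$ of singular $d$-simplexes of $Y$ by induction on $d\geq0$. Put the constant simplex at $y$ into $\mathcal S_d$. For each $O\in\mathcal O$ and each map $\partial\sigma^d\to O$ whose facets belong to $\mathcal S_{d-1}$, put into $\mathcal S_d$ one extension $\sigma^d\to O$ from each class of extensions under homotopy in $O$ rel $\partial\sigma^d$. If there are any such classes, they are in bijection with $\pi_d(O)$, taken at a suitable base point when $d\geq1$. So $\mathcal S=\bigcup_d\mathcal S_d$ is countable.

Let $M=I^k\times[0,\infty)$, let $M_0=\partial I^k\times[0,\infty)$, and let $\pr\colon M\to I^k$ be the projection. For a simplex $\tau\subseteq M$, let $\ell(\tau)$ be the minimum of the last coordinate on $\tau$. Fix a locally finite triangulation of $M$, with ordered vertices, in which $M_0$ and $I^k\times\{0\}$ are subcomplexes and $\operatorname{diam}\tau\to0$ as $\ell(\tau)\to\infty$. Define
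\[O_a(\tau)=\bigcap\{B_j\mid j\leq\ell(\tau)\text{ and }g_a(\pr\,\tau)\subseteq B_j\}\in\mathcal O.\]
This set contains $g_a(\pr\,\tau)$, and $O_a(\tau')\subseteq O_a(\tau)$ when $\tau'$ is a face of $\tau$.

A \emph{code for $a$} is a map $H\colon M\to Y$ such that $H(M_0)=\{y\}$ and such that, for every simplex $\tau$, we have $H|\tau\in\mathcal S$ and $H(\tau)\subseteq O_a(\tau)$.

\smallskip
\emph{Step 2: Every $a$ has a code.} We deform $g_a\circ\pr$ rel $M_0$, over the time interval $[0,k+2]$, by induction on skeleta. On each $d$-simplex $\tau$ the deformation will stay in $O_a(\tau)$, and from time $d+1$ onward it will be stationary at a member of $\mathcal S_d$.

Let $\tau$ be a $d$-simplex not in $M_0$, and suppose the deformation is defined on $\partial\tau$. There it stays in $O_a(\tau)$ and is stationary from time $d$ onward. Extend it over $\tau\times[0,d]$, within $O_a(\tau)$, by the Homotopy Extension Property. At time $d$ the facets belong to $\mathcal S_{d-1}$. So during $[d,d+1]$ we can deform the map on $\tau$, within $O_a(\tau)$ and rel $\partial\tau$, to a member of $\mathcal S_d$. This completes the induction, and the map at time $k+2$ is a code.

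\smallskip
\emph{Step 3: If $H$ is a code for $a$, then $H(\cdot,0)\simeq g_a$ rel $\partial I^k$.} Extend $H$ to $I^k\times[0,\infty]$ by $H(s,\infty)=g_a(s)$. We must check continuity at $(s,\infty)$. Let $g_a(s)\in B_j$, and choose $\epsilon>0$ such that $g_a$ maps the $2\epsilon$-ball about $s$ into $B_j$. For all sufficiently large $t$, any simplex $\tau$ containing a point $(s',t)$ with $|s'-s|<\epsilon$ has $\ell(\tau)\geq j$ and diameter less than $\epsilon$. For such $\tau$ we have $H(\tau)\subseteq O_a(\tau)\subseteq B_j$, as required.

\smallskip
\emph{Step 4: Baire category.} Give $\mathcal S$ the discrete topology, and let $\Sigma$ be the countable set of simplexes of $M$. Regard
\[T=\{(a,H)\mid H\text{ is a code for }a\}\]
as a subset of the Polish space $2^\N\times\mathcal S^\Sigma$. We claim that $T$ is closed. The conditions that the chosen singular simplexes have the right dimensions, agree on faces, and are constant on $M_0$ are closed. The remaining conditions say that, for each $\tau$ and each $j\leq\ell(\tau)$,
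\[g_a(\pr\,\tau)\not\subseteq B_j\qquad\text{or}\qquad H(\tau)\subseteq B_j.\]
The first alternative is a closed condition on $a$, since $\pr\,\tau$ is compact. The second depends on one discrete coordinate. This proves the claim.

The complex $I^k\times\{0\}$ is finite, so only countably many maps $c$ occur as $H(\cdot,0)$. Let $Z_c$ be the set of those $a$ which have a code $H$ with $H(\cdot,0)=c$. It is the projection of a closed subset of $T$. So it is analytic, and therefore has the Baire property \cite[Theorem 21.6]{Ke}. By Step 2 the sets $Z_c$ cover $2^\N$. Hence one of them is comeager in a cylinder $D$, obtained by fixing the first $m-1$ coordinates for some $m$.

Changing the $m$th coordinate is a homeomorphism of $D$, and two comeager subsets of $D$ must meet. So that $Z_c$ contains two points $a$, $a'$ which differ exactly in the $m$th coordinate. By Step 3, $[g_a]=[g_{a'}]$ in $\pi_k(Y,y)$. Cutting $I^k$ along the two sides of the $m$th slab writes these classes as $\beta[\alpha_m]\gamma$ and $\beta\gamma$. Thus $[\alpha_m]$ is trivial, a contradiction.
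\end{proof}

\subsection{Completion of the proof of the Local Criterion}
\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)} in Theorem \ref{criterion}]
By (i) and Lemma \ref{preimage}, the map $\Delta(V)\to V^\up$ is a weak homotopy equivalence for every Up-open $V$. By Lemma \ref{fat}(1), the space $\X^\up$ therefore satisfies the hypotheses of Theorem \ref{countable}.

The path components of $V^\up$ are Up-open. They are open in $\X$ because $V$ is locally path connected and the identity $V\to V^\up$ is continuous. They are closed upward because, when $x\leq x'$, the function equal to $x$ at $0$ and to $x'$ on $(0,1]$ is a path in the Up topology.

Now let $V$, $x$ and $k$ be given. If $k=0$, let $W$ be the path component of $x$ in $V^\up$. If $k\geq1$, let $W$ be the path component of $x$ in the neighborhood supplied by Theorem \ref{countable}. In both cases every map $S^k\to W^\up$ is null-homotopic in $V^\up$. So every map $S^k\to\Delta(W)$ becomes null-homotopic in $V^\up$. Since $\Delta(V)\to V^\up$ is a weak homotopy equivalence, it is null-homotopic in $\Delta(V)$.
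\end{proof}

\appendix
\section{On the hypotheses of the Comparison Theorem}\label{examples}

\subsection{Tameness cannot be omitted}
Let $C$ be the closed Topologist's Sine Curve, lying in the interior of a closed disk $D$. Let $\X=\{x\}\amalg D$, where the only strict relations are $x<y$ for $y\in C$. This is a compact $M$-poset whose two pieces are polyhedra.

The Up-open neighborhoods of $x$ are the sets $\{x\}\cup O$, where $O$ is an open subset of $D$ containing $C$. Every open subset of $D$ is Up-open. Since $C$ and the points of $D$ have arbitrarily small contractible open neighborhoods, the inclusion $D\to\X^\up$ is $UV^\infty$. By Theorem \ref{vietoris}, $\X^\up$ is weakly contractible. On the other hand, $\Delta(\X)$ is the mapping cone of $C\to D$, so $H_1(\Delta(\X))\cong\widetilde H_0(C)\cong\mathbb Z$. Thus $f$ is not a weak homotopy equivalence.

\subsection{Neither half of properness can be omitted}
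Let $X_1=[-1,1]$, and let $X_2=\{\omega,e_1,e_2,\dots\}$ be discrete. Put $\omega$ above every point of $X_1$. Put $e_n$ above exactly two points, $a_n$ and $1/n$, where either $a_n=-1/n$ for all $n$, or $a_n=0$ for all $n$. In both cases $\X=X_1\amalg X_2$ is a polyhedral $M$-poset with the Openness Property. In the first case every $\up x$ is finite. In the second, $\dn F$ is closed whenever $F$ is closed.

\begin{prop}
In both cases $f_*\colon\pi_1(\Delta(\X),0)\to\pi_1(\X^\up,0)$ is not surjective.
\end{prop}

\begin{proof}
Let $\gamma_n$ be the loop in $\Delta(\X)$ which runs in $X_1$ from $0$ to $a_n$, passes through $e_n$ to $1/n$, and returns to $0$ in $X_1$. Each Up-open neighborhood of $0$ contains all but finitely many of the loops $f\gamma_n$. So their infinite concatenation is a loop $\gamma$ in $\X^\up$.

Let $\X_m=X_1\cup\{\omega,e_m\}$, and let $q_m\colon\X\to\X_m$ be the order-preserving retraction which sends $e_n$ to $\omega$ for $n\neq m$. The complex $\Delta(\X_m)$ is a triangle with an arc attached at both ends, and $\gamma_m$ generates its infinite cyclic fundamental group. By Theorem \ref{main}, $f\gamma_m$ is essential in $\X_m^\up$. The parts of $q_m\gamma$ before and after $f\gamma_m$ are loops in the subspace $X_1\cup\{\omega\}$. That subspace is contractible, because each of its non-empty open sets contains $\omega$. Hence $q_m\gamma$ is essential for every $m$.

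Let $\beta$ be any loop in $\Delta(\X)$. The vertices $e_n$ form a closed discrete set, so $\beta$ misses some $e_m$. The image of $\beta$ in $\Delta(\X_m)$ then lies in the contractible set $\Delta(\X_m)-\{e_m\}$. So $q_mf\beta$ is inessential, and $f\beta$ is not homotopic to $\gamma$.
\end{proof}

\begin{thebibliography}{NMM}

\bibitem[AG]{AG} U. Alvarez and R. Geoghegan, \emph{Topological posets and tropical phased matroids}, arXiv:2106.09753, version dated May 13, 2024.

\bibitem[AD]{AD} L. Anderson and J. F. Davis, \emph{Hyperfield Grassmannians}, Adv. Math. 341 (2019), 336--366.

\bibitem[BB]{BB} M. Baker and N. Bowler, \emph{Matroids over partial hyperstructures}, Adv. Math. 343 (2019), 821--863.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem[Br]{Br} G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

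\bibitem[ERW]{ERW} J. Ebert and O. Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. 19 (2019), 2099--2150.

\bibitem[Hu]{Hu} S.-T. Hu, \emph{Theory of Retracts}, Wayne State University Press, 1965.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Ko]{Ko} G. Kozlowski, \emph{Factorization of certain maps up to homotopy}, Proc. Amer. Math. Soc. 21 (1969), 88--92.

\bibitem[Kr]{Kr} W. Kryszewski, \emph{Graph-approximation of set-valued maps on noncompact domains}, Topology Appl. 83 (1998), 1--21.

\bibitem[La]{La} R. C. Lacher, \emph{Cell-like mappings. I}, Pacific J. Math. 30 (1969), 717--731.

\bibitem[May]{May} J. P. May, \emph{Equivariant Homotopy and Cohomology Theory}, CBMS Regional Conference Series 91, Amer. Math. Soc., 1996.

\bibitem[Mc]{Mc} M. C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966), 465--474.

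\bibitem[Mi]{Mi} J. Milnor, \emph{On spaces having the homotopy type of a CW-complex}, Trans. Amer. Math. Soc. 90 (1959), 272--280.

\bibitem[NMM]{NMM} T. Nasri, B. Mashayekhy and H. Mirebrahimi, \emph{On quasitopological homotopy groups of inverse limit spaces}, arXiv:1201.1965.

\bibitem[Pa]{Pa} J. Pawlikowski, \emph{The fundamental group of a compact metric space}, Proc. Amer. Math. Soc. 126 (1998), 3083--3087.

\bibitem[Se]{Se} G. Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem[Sh]{Sh} S. Shelah, \emph{Can the fundamental (homotopy) group of a space be the rationals?}, Proc. Amer. Math. Soc. 103 (1988), 627--632.

\bibitem[Sm]{Sm} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957), 604--610.

\bibitem[Zi]{Zi} R. T. \v{Z}ivaljevi\'{c}, \emph{Combinatorics of topological posets: homotopy complementation formulas}, Adv. in Appl. Math. 21 (1998), 547--574.

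\end{thebibliography}

\end{document}
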